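\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\bp}{{\bar P}}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\sfe}{\mathbb S^1}
\newcommand{\dr}{\mathbf d}
\newcommand{\ldr}[1]{{\pounds}_{#1}}
\newcommand{\ip}[1]{\mathbf i_{#1}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\av}{av}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Singular Dirac reduction without regularity assumptions]{Singular reduction of Dirac structures without regularity assumptions}
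\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The orbit space of every proper Dirac action is shown to decompose canonically into Dirac manifolds. For real analytic Dirac structures, and for generic smooth ones on compact manifolds, it has a Whitney stratification by Dirac manifolds. No rank or smoothness condition is imposed on any intersection of distributions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Dirac structure \cite{Co90} is a Lagrangian subbundle $D$ of $TM\oplus T^*M$. Two-forms, bivector fields, and constraint distributions are special cases. If a Lie group $G$ acts properly on $M$ and preserves $D$, one would like to transfer $D$ to the orbit space $\bar M=M/G$. For a Poisson manifold this always works, and each orbit type stratum of $\bar M$ is again Poisson (see \cite{FOR09}). For general Dirac manifolds, all reduction theorems known to us need a regularity assumption. For free actions, or actions with one orbit type, it is a constant rank condition \cite{BS01,BCG07,JRZ12}. Singular reduction in the presence of a momentum map and a generalized Poisson bracket is studied in \cite{BR04}.

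The general singular theorem is due to Jotz, Ratiu, and \'Sniatycki \cite{JRS11}. They prove that the orbit type strata inherit Dirac structures if a certain intersection $D\cap(\T\oplus\V_G^\circ)$ is spanned by its descending sections. Jotz and Ratiu \cite{JR11} obtain the same structures by restricting $D$ to the isotropy type manifolds and applying constant rank reduction there. More recently, Frejlich and M\u{a}rcu\c{t} \cite{FM18} and Aguero, Arsie, Frejlich, and Mencattini \cite{AAFM26} have characterized when a Dirac structure passes to a given smooth quotient of $M$ or of a given submanifold. These criteria yield no reduced space when the answer is negative. This is not a rare event: for the free circle action on $\mathbb S^2\times\sfe$ it happens on a nonempty open set of invariant Dirac structures (Example \ref{ex:family}).

In this paper the regularity assumption is removed. The idea is to let $D$, together with the action, determine the strata. Theorem \ref{thm:smooth} states that the orbit space of \emph{every} proper Dirac action has a canonical, smoothly locally trivial decomposition into Dirac manifolds. It is the orbit type stratification exactly when reduction to the orbit type strata is possible, so it contains Theorems 6.5 and 6.6 of \cite{JRS11}. In general no such decomposition is locally finite, and we prove two finiteness theorems. If the data are real analytic, $\bar M$ has a canonical minimal Whitney stratification by Dirac manifolds (Theorem \ref{thm:analytic}). If $M$ is compact, a Whitney stratification by Dirac manifolds exists for an open dense set of smooth invariant Dirac structures (Theorem \ref{thm:generic}). When $D$ is integrable, so are all the reduced structures, and the Hamiltonian flows preserve the two canonical decompositions.

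The other main statement of \cite{JRS11}, Theorem 6.4, says that under the same hypothesis the descending sections of $D$ push forward to a self-orthogonal set of sections on $\bar M$. Example \ref{ex:counter} shows that this needs to be amended. We prove in Theorem \ref{thm:sheaf} that this set always has a unique self-orthogonal extension, and we give a rank condition under which the two agree.

Several of our tools are borrowed. Averaging over isotropy groups is used as in \cite{JRS11,JR11}, and integrability is checked on a dense set as in \cite{FM18}. The description of strata as accessible sets comes from \cite{LS11}, and the descending construction of minimal stratifications from Whitney and Mather \cite{Ma73}. The generic case combines the equivariant general position method of Bierstone \cite{Bi77} and Field \cite{Fi77} with a prolongation argument in the style of Thom and Boardman.

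Sections \ref{sec:dirac} and \ref{sec:strat} collect the facts on Dirac structures and stratifications that we use. Section \ref{sec:proper} treats orbit spaces and descending sections. In Section \ref{sec:lagr} we attach a family of Lagrangian spaces to each submanifold of an orbit type stratum and study its smoothness. The reduction theorems are proved in Section \ref{sec:main}, which ends with examples and the reduced dynamics.

\medskip
\noindent\emph{Conventions and notation.}
Manifolds are Hausdorff and second countable, and smooth means $C^\infty$. The Lie group $G$ need not be connected. Its action $\Phi$ on $M$ is smooth and proper, with orbit map $\pi:M\to\bar M$, and $\V(m)=T_m(G\cdot m)$. A superscript $H$ denotes the fixed part under a group $H$. Sections may be local. An immersed submanifold $S\subseteq Q$ is \emph{initial} if every smooth map into $Q$ with values in $S$ is smooth into $S$. Statement numbers in \cite{JRS11} refer to its corrected version.

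\section{Preliminaries on Dirac structures}\label{sec:dirac}

The bundle $TM\oplus T^*M$ carries the pairing and the Courant bracket
\begin{align*}
\langle(X,\alpha),(Y,\beta)\rangle&=\alpha(Y)+\beta(X),\\
[(X,\alpha),(Y,\beta)]&=([X,Y],\ldr X\beta-\ip Y\dr\alpha).
\end{align*}
As in \cite{JRS11}, a \emph{Dirac structure} is a smooth Lagrangian subbundle $D$, and it is \emph{integrable} if $\Gamma(D)$ is closed under the bracket. The expression $\Upsilon_D(e_1,e_2,e_3)=\langle[e_1,e_2],e_3\rangle$ defines a tensor on $D$, which vanishes exactly when $D$ is integrable \cite{Co90}. An action that preserves $D$ is a \emph{Dirac action}.

Let $A:E\to F$ be linear, and let $\Lambda\subseteq E\oplus E^*$ and $\Lambda'\subseteq F\oplus F^*$ be Lagrangian. Then the \emph{forward} and \emph{backward images}
\[
A_!\Lambda=\{(Av,a)\mid(v,A^*a)\in\Lambda\},\qquad
A^!\Lambda'=\{(v,A^*a)\mid(Av,a)\in\Lambda'\}
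\]
are Lagrangian. The next lemma is well known (see, for example, \cite{BLM19}).

\begin{lemma}\label{lem:flow}
Let $D$ be integrable, $(X,\alpha)\in\Gamma(D)$, and $\phi_t$ the flow of $X$. Set $\Omega_t=\int_0^t\phi_s^*\dr\alpha\,ds$. For $m$ in the domain of $\phi_t$,
\[
(T_m\phi_t v,\beta)\in D(\phi_t(m))\iff(v,(T_m\phi_t)^*\beta-\ip v\Omega_t)\in D(m).
\]
\end{lemma}

\begin{proof}
Put $\Psi_t(Y,\beta)=(\phi_t^*Y,\phi_t^*\beta-\ip{\phi_t^*Y}\Omega_t)$. Differentiation gives $\frac d{dt}\Psi_te=\Psi_t[(X,\alpha),e]$. Take a frame $e_i$ of $D$ near $\phi_{t_0}(m)$ and write $[(X,\alpha),e_i]=\sum_jc_{ij}e_j$. For $t$ near $t_0$, the vectors $u_i(t)=(\Psi_te_i)(m)$ solve the linear system $\dot u_i=\sum_jc_{ij}(\phi_t(m))u_j$. Their span is therefore locally constant in $t$. At $t=0$ it is $D(m)$.
\end{proof}

\section{Stratifications and subanalytic sets}\label{sec:strat}

\subsection{Accessible sets}\label{sub:access}
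Let $F$ be a family of local vector fields whose domains cover a manifold. Its \emph{accessible sets} are the orbits of the pseudogroup generated by the flows of its members. By the theorem of Stefan and Sussmann \cite{St74,Su73} they are connected initial submanifolds, and the flows restrict to local diffeomorphisms of them. If $F$ is stable under push-forward by these flows, the tangent spaces of the accessible sets are spanned by the values of the members of $F$.

\subsection{Whitney regularity}
Let $Y,Z\subseteq\R^q$ be disjoint embedded submanifolds. Suppose that $y_i\in Y$ and $z_i\in Z$ converge to $z\in Z$, that the lines $\R(y_i-z_i)$ converge to $\ell$, and that $T_{y_i}Y$ converges to $\tau$. If this always implies $\ell\subseteq\tau$, then $Y$ is \emph{regular over} $Z$. This is Whitney's condition (b). A partition satisfies the \emph{frontier condition} if the closure of each piece is a union of pieces. We use three facts from \cite[I.1 and II.5]{GWPL76}.

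\begin{enumerate}
\item[(W1)] If $Y$ is regular over $Z$, every limit $\tau$ as above contains $T_zZ$. If moreover $Z\cap\cl Y\neq\emptyset$, then $\dim Z<\dim Y$.
\item[(W2)] Regularity is preserved by taking preimages under a smooth map transverse to both submanifolds.
\item[(W3)] If a locally closed subset of $\R^q$ has a locally finite partition into pairwise regular submanifolds, their connected components form a locally finite partition that satisfies the frontier condition.
\end{enumerate}

\subsection{Definable sets}
\emph{Definable} means globally subanalytic, that is, definable in the o-minimal structure $\R_{\rm an}$. A map is definable if its graph is. For the following facts see \cite{BM88,DM96}. Statement (S3) is Tamm's theorem \cite{Ta81,DM94}.

\begin{enumerate}
\item[(S1)] Semialgebraic sets and bounded subanalytic subsets of $\R^q$ are definable. So is every set obtained from definable sets by a first order formula.
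\item[(S2)] Finitely many definable sets can be partitioned simultaneously into finitely many connected definable analytic submanifolds. For nonempty definable $A$ we have $\dim(\cl A\setminus A)<\dim A$.
\item[(S3)] The points near which a definable set is a smooth submanifold of dimension $k$ form a definable set. The same holds for the points near which a definable map on a definable submanifold is smooth.
\item[(S4)] For disjoint definable submanifolds $Y$ and $Z\ne\emptyset$, the points of $Z$ where $Y$ is not regular over $Z$ form a definable set of dimension less than $\dim Z$.
\end{enumerate}

\begin{lemma}\label{lem:good}
Let $A$ be a definable set of dimension at most $k$, with a finite partition $\mathcal P$ into definable sets. Let $Y_1,\dots,Y_s$ be definable submanifolds disjoint from $A$. Denote by $A'$ the set of points of $A$ near which $A$ is a smooth $k$-dimensional submanifold, lies in one member of $\mathcal P$, and has every $Y_i$ regular over it. Then $A'$ is definable and open in $A$, and $\dim(A\setminus A')<k$.
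\end{lemma}

\begin{proof}
Openness is clear, and definability follows from (S1) and (S3). Refine $\mathcal P$ as in (S2). Remove from $A$ the pieces of dimension less than $k$, the sets $\cl C\setminus C$ for all pieces $C$, and the closures of the sets where some $Y_i$ is not regular over a $k$-dimensional piece. By (S2) and (S4) we have removed a set of dimension less than $k$, and the rest lies in $A'$.
\end{proof}

\section{Proper actions and their orbit spaces}\label{sec:proper}

\subsection{Tubes and charts}
The facts in this subsection can be found in \cite{DK00,Pf01}. Let $m\in M$ and $H=G_m$. The orbit of $m$ has an invariant neighborhood $U\simeq G\times_HB$, called a \emph{tube}. Here $B$ is an open ball about $0$ in an orthogonal representation $W$ of the compact group $H$, and $m=[e,0]$.

The \emph{orbit type strata} $\bp$ of $\bar M$ are the connected components of the sets of orbits with a fixed conjugacy class of isotropy groups. The set $P=\pi^{-1}(\bp)$ is an embedded submanifold, and $\pi$ restricts to a fiber bundle $\pi_P:P\to\bp$. If $m\in P$, then $P\cap U=G/H\times B^H$ and $\bp\cap\pi(U)\simeq B^H$. The union of the open strata is dense in $\bar M$.

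A function on an open subset of $\bar M$ is smooth if its pullback to $M$ is. A \emph{chart} is a homeomorphism from an open subset of $\bar M$ onto a locally closed subset of $\R^q$ that identifies smooth functions with local restrictions of smooth functions on $\R^q$. By Schwarz's theorem \cite{Sc75}, generators of the algebra of $H$-invariant polynomials on $W$ define a chart on $\pi(U)$, called a \emph{Hilbert chart}. In it the orbit type strata become finitely many pairwise regular semialgebraic submanifolds \cite{Bi75}. Whitney regularity does not depend on the chart \cite[\S1.4]{Pf01}. In particular, it is preserved by the maps induced by equivariant diffeomorphisms.

\subsection{The tangent map of the orbit map}
Let $x=\pi(m)\in\bp$. The average $\av_m=\int_HT_m\Phi_h\,dh$ projects $T_mM$ onto $(T_mM)^H\subseteq T_mP$. Define
\[
T_m\pi:=T_m\pi_P\circ\av_m:T_mM\to T_x\bp .
\]
In the tube, this is the equivariant projection of $T_mM=\V(m)\oplus W$ onto $W^H$ that vanishes on $\V(m)$. It extends $T_m\pi_P$ and satisfies $T_{gm}\pi\circ T_m\Phi_g=T_m\pi$.

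The transpose of $T_m\pi$ identifies $T_x^*\bp$ with the space $\V_G^\circ(m)$ of $H$-invariant covectors that annihilate $\V(m)$. For an invariant function $f=\bar f\circ\pi$ we have
\begin{equation}\label{eq:df}
\dr f(m)=(T_m\pi)^*\,\dr(\bar f|_\bp)(x).
\end{equation}
The $H$-invariant linear functions on $W$ show that every element of $\V^\circ_G(m)$ has this form. Thus $\V_G^\circ$ is the codistribution of \cite[Lemma 5.9]{JRS11}. The distribution $\T$ of that paper is given by $\T(m)=T_mP$.

\subsection{Descending sections}
A section $e=(X,\alpha)$ on an invariant open set is \emph{descending} if it is invariant and $\alpha$ annihilates $\V$. Then $X$ is tangent to each $P$, and $e$ induces a smooth section $(X_\bp,\alpha_\bp)$ on each stratum by
\[
X_\bp(x)=T_m\pi X(m),\qquad \alpha(m)=(T_m\pi)^*\alpha_\bp(x).
\]
The flow $\phi_t$ of $X$ is equivariant and its existence times are constant on orbits. It therefore induces a local flow $\bar\phi_t$ on $\bar M$, whose restriction to $\bp$ is the flow of $X_\bp$.

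We call the collection of the pairs $(X_\bp,\alpha_\bp)$ the \emph{push-forward} $\bar e$ of $e$. It carries the same information as $\alpha$ together with the derivation of $C^\infty(\bar M)$ defined by $X$. Let $\bar\E$ consist of all push-forwards, and let $\bar\D\subseteq\bar\E$ consist of those of the descending sections of an invariant Dirac structure $D$. Invariant partitions of unity show that both are sheaves of modules over the smooth functions on $\bar M$.

Every element of $T_x\bp\oplus T_x^*\bp$ is a value of a section of $\bar\E$, as one sees from constant $H$-invariant vector fields and one-forms on $B$. The pairing of two descending sections is an invariant function, and their bracket is descending. Both operations commute with push-forward to each stratum. In particular, $\langle\bar e,\bar e'\rangle$ is continuous on $\bar M$.

In \cite{JRS11}, the vector field of a descending section only has to satisfy $[X,\Gamma(\V)]\subseteq\Gamma(\V)$. Averaging in a tube \cite[\S5.1]{JRS11} makes such a section of $D$ invariant without changing its push-forward. So $\bar\D$ has the same meaning here as there.

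\section{The reduced Lagrangian spaces}\label{sec:lagr}

From now on $D$ is an invariant Dirac structure. For $x=\pi(m)\in\bp$ set
\begin{align*}
L(x)&=(T_m\pi)_!D(m)\subseteq T_x\bp\oplus T^*_x\bp,\\
r(x)&=\dim\{v\in\V(m)^{G_m}\mid(v,0)\in D(m)\},
\end{align*}
and let $R(x)$ be the projection of $L(x)$ to $T_x\bp$. None of these depends on the choice of $m$. The sections of $\bar\D$ take their values in $L$.

For an injectively immersed submanifold $S\subseteq\bp$, take the backward image
\[
L_S(x)=\{(u,a|_{T_xS})\mid(u,a)\in L(x),\ u\in T_xS\}.
\]
This is a Lagrangian subspace of $T_xS\oplus T_x^*S$. Hence $L_S$ is a Dirac structure on $S$ as soon as it is smooth. If $\chi$ is a chart and $\sigma=\chi\circ\pi$, then \eqref{eq:df} gives, in this chart,
\begin{equation}\label{eq:chart}
L_S(x)=\left\{(T_m\sigma\,v,a|_{T_xS})\;\middle|\;
\begin{array}{c}a\in(\R^q)^*,\ T_m\sigma\,v\in T_xS,\\ (v,a\circ T_m\sigma)\in D(m)\end{array}\right\}.
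\end{equation}

Let $\pi_N:N=\pi^{-1}(S)\to S$ be the restriction of the bundle $\pi_P$, let $\iota_N:N\to M$ be the inclusion, and put
\[
\Delta(m)=D(m)\cap\left((T_mN)^{G_m}\oplus\V_G^\circ(m)\right),\qquad m\in N.
\]

\begin{lemma}\label{lem:delta}
The map $(v,(T_m\pi)^*a)\mapsto(T_m\pi\,v,a|_{T_xS})$ sends $\Delta(m)$ onto $L_S(x)$. Moreover,
\begin{gather}
L_S(x)=(T_m\pi_N)_!(T_m\iota_N)^!D(m),\label{eq:pullpush}\\
\dim\Delta(m)=r(x)+\dim\bp-\dim R(x)+\dim(R(x)\cap T_xS).\label{eq:dim}
\end{gather}
\end{lemma}

\begin{proof}
Let $(v,(T_m\pi)^*a)\in D(m)$ with $T_m\pi\,v\in T_xS$. The space $D(m)$ is $G_m$-invariant and the covector is $G_m$-fixed, so $(\av_mv,(T_m\pi)^*a)\in D(m)$. This pair lies in $\Delta(m)$ because $T_m\pi_P(\av_mv)=T_m\pi\,v$. Hence $\Delta(m)$ maps onto $L(x)\cap(T_xS\oplus T_x^*\bp)$, and therefore onto $L_S(x)$. This also gives the inclusion $\subseteq$ in \eqref{eq:pullpush}, and equality follows since both sides are Lagrangian.

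The kernel of the map onto $L(x)\cap(T_xS\oplus T_x^*\bp)$ has dimension $r(x)$. That space projects onto $R(x)\cap T_xS$ with kernel $L(x)\cap T_x^*\bp$, which is the annihilator of $R(x)$. This proves \eqref{eq:dim}.
\end{proof}

By \eqref{eq:pullpush}, $L_S$ is the usual reduction of $D$ along $M\leftarrow N\to S$, as in \cite{AAFM26}.

\begin{proposition}\label{prop:smooth}
Let $S$ be an injectively immersed submanifold of $\bp$.
\begin{enumerate}
\item The open set $S_0\subseteq S$ on which the function \eqref{eq:dim} is locally constant is dense in $S$, and $L_S$ is smooth on $S_0$.
\item If $S$ is open in $\bar M$, the values of $\bar\D$ span $L$ on $S_0$.
\item If $D$ is integrable and $L_S$ is smooth, then $L_S$ is integrable.
\end{enumerate}
\end{proposition}

\begin{proof}
The claims are local on $S$. We may thus work in a tube, with $S$ embedded in $B^H$ and $N=G/H\times S$. All points $s(x)=[e,x]$, $x\in S$, have isotropy group $H$. Along $s$, the family $\Delta$ is the intersection of $D$ with the smooth bundle $(\mathfrak g/\mathfrak h)^H\oplus TS\oplus(W^H)^*$. Its dimension is upper semicontinuous, so $S_0$ is dense.

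Over $S_0$, the family $\Delta\circ s$ is a smooth bundle. By Lemma \ref{lem:delta}, $L_S$ is its image under a smooth bundle map of constant rank $\dim S$. So $L_S$ is smooth there, and each local section $(Y,b)$ of $L_S$ lifts to $\Delta\circ s$. The lift is $H$-fixed. It therefore extends to an invariant section $(X,\alpha)$ of $D|_N$ such that $X$ is tangent to $N$, $X$ is $\pi_N$-related to $Y$, and $\iota_N^*\alpha=\pi_N^*b$. If $N$ is open, this is a descending section. This proves (1) and (2).

For (3), lift three sections $\ell_1,\ell_2,\ell_3$ of $L_S$ over $S_0$ in this way, and extend the lifts locally to sections $e_1,e_2,e_3$ of $D$. Lie brackets, exterior derivatives, and contractions are natural for related fields and forms, so
\[
\pi_N^*\,\Upsilon_{L_S}(\ell_1,\ell_2,\ell_3)=\iota_N^*\,\Upsilon_D(e_1,e_2,e_3)=0 .
\]
The smooth tensor $\Upsilon_{L_S}$ vanishes on the dense set $S_0$, hence on $S$.
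\end{proof}

\begin{proposition}\label{prop:flow}
Let $D$ be integrable and let $(X,\alpha)$ be a descending section of $D$. Then $\bar\phi_t$ preserves $r$ and $R$. For a submanifold $S\subseteq\bp$ in the domain of $\bar\phi_t$, the family $L_S$ is smooth if and only if $L_{\bar\phi_t(S)}$ is smooth.
\end{proposition}

\begin{proof}
The form $\alpha$ is basic, that is, invariant and annihilated by $\V$. Hence so are $\dr\alpha$ and the form $\Omega_t$ of Lemma \ref{lem:flow}. Since $\ip v\Omega_t=0$ for $v\in\V$, that lemma shows that $r$ is preserved.

The restriction of $\Omega_t$ to $P$ is $\pi_P^*\bar\Omega_t$ for a smooth two-form $\bar\Omega_t$. If $v\in(T_mM)^{G_m}$ and $u=T_m\pi\,v$, then $\ip v\Omega_t\in\V_G^\circ(m)$, and so $\ip v\Omega_t=(T_m\pi)^*\ip u\bar\Omega_t$. By Lemma \ref{lem:delta}, every element of $L$ comes from an element of $D$ fixed by the isotropy group. Lemma \ref{lem:flow} now gives
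\[
(T_x\bar\phi_t\,u,a)\in L(\bar\phi_t(x))\iff(u,(T_x\bar\phi_t)^*a-\ip u\bar\Omega_t)\in L(x).
\]
Thus $R$ is preserved. Restricting to $u\in T_xS$, we see that $L_S$ and $L_{\bar\phi_t(S)}$ correspond under a smooth vector bundle isomorphism.
\end{proof}

\section{Singular reduction of arbitrary proper Dirac actions}\label{sec:main}

\subsection{The reduced sheaf and the special case of constant rank}
For a subsheaf $\mathcal A\subseteq\bar\E$, let $\mathcal A^\perp$ be the sheaf of sections of $\bar\E$ that pair to zero with all local sections of $\mathcal A$. We call $\mathcal A$ \emph{self-orthogonal} if $\mathcal A=\mathcal A^\perp$.

\begin{theorem}\label{thm:sheaf}
Let $(M,D)$ be a Dirac manifold with a proper Dirac action of $G$.
\begin{enumerate}
\item The sheaf $\hat\D:=\bar\D^\perp$ is the unique self-orthogonal subsheaf of $\bar\E$ containing $\bar\D$. It is closed under the Courant bracket if $D$ is integrable.
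\item If the spaces $\mathcal N(m)=D(m)\cap(\ker T_m\pi\oplus0)$ have locally constant dimension on $M$, then $\hat\D=\bar\D$, and the values of $\bar\D$ span $L$ everywhere.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Apply Proposition \ref{prop:smooth} to the open strata. We get an open dense set $\bar M_0\subseteq\bar M$ on which $L$ is smooth and spanned by $\bar\D$. Pairings are continuous, so $\hat\D$ consists exactly of the sections of $\bar\E$ with values in $L$ over $\bar M_0$. Hence $\hat\D$ is isotropic, contains $\bar\D$, and is closed under the bracket if $D$ is integrable. It follows that $\hat\D\subseteq\hat\D^\perp\subseteq\bar\D^\perp=\hat\D$. If $\mathcal A\supseteq\bar\D$ is self-orthogonal, then $\mathcal A\subseteq\hat\D$, and taking orthogonals gives the opposite inclusion.

(2) Fix $m$. The differentials at $m$ of the invariant functions have common kernel $\ker T_m\pi$. Choose invariant functions $f_1,\dots,f_k$ whose differentials, restricted to $D(m)\cap T_mM$, are linearly independent and have common kernel $\mathcal N(m)$. Near the orbit of $m$,
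\[
C=\Bigl(\bigcap_i\ker\dr f_i\Bigr)\oplus\operatorname{span}\{\dr f_1,\dots,\dr f_k\}
\]
is an invariant Lagrangian subbundle containing $\mathcal N$. All its invariant sections are descending.

Let $(v,\sum a_i\dr f_i)\in C(m)\cap D(m)$. Pairing with $D(m)\cap T_mM$ shows that all $a_i$ vanish, and then $(v,0)\in\mathcal N(m)$. Thus $C\cap D=\mathcal N$ at $m$. By upper semicontinuity and the hypothesis, this equality holds on an invariant neighborhood of $m$. There $C+D=\mathcal N^\perp$, and this bundle contains the values of all descending sections.

Choose an invariant complement of $\mathcal N$ in $C$. Each descending section then splits smoothly as $e=e_D+e_C$, with invariant sections $e_D$ of $D$ and $e_C$ of $C$. Since $e$ and $e_C$ are descending, so is $e_D$. Locally we therefore have $\bar\E=\bar\D+\bar{\mathcal C}$, where $\bar{\mathcal C}$ is the isotropic sheaf of push-forwards from $C$.

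If $\bar e(x)$ is orthogonal to the values of $\bar\D$ at $x$, then $\bar e_C(x)$ is orthogonal to the values of both $\bar\D$ and $\bar{\mathcal C}$, so it vanishes. Applied to $\bar e\in\hat\D$ at all points, this gives $\bar e=\bar e_D\in\bar\D$. Applied to a section with a prescribed value in $L(x)$, it shows that this value is $\bar e_D(x)$.
\end{proof}

The hypothesis of (2) holds for all Poisson manifolds, where $\mathcal N=0$. For actions with a single orbit type it is the constant rank condition of \cite{JRZ12}. It cannot be replaced by the hypothesis of \cite{JRS11}.

\begin{example}\label{ex:counter}
Let $\sfe$ rotate $\R^2$, with generator $\xi=x\partial_y-y\partial_x$. Put $\rho=x^2+y^2$ and let $D$ be the graph of $\omega=\rho\,\dr x\wedge\dr y$. The intersection $D\cap(\T\oplus\V_G^\circ)$ is zero at the origin and one-dimensional elsewhere. It is spanned by the descending section $(\xi,-\frac12\rho\,\dr\rho)$, so the hypothesis of \cite[Theorem 6.4]{JRS11} holds.

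Every descending section $(X,\ip X\omega)$ satisfies $0=\omega(X,\xi)=\frac12\rho X(\rho)$, and so $X(\rho)=0$. Hence the push-forward of $(0,\dr\rho)$ lies in $\hat\D$. It does not lie in $\bar\D$, because $\ip X\omega$ vanishes to second order at the origin for every smooth $X$, while $\dr\rho$ does not. The proof in \cite{JRS11} writes a smooth section of $D+(\V\oplus0)$ as a sum of smooth sections of the two summands, which is impossible for $(0,\dr\rho)$.
\end{example}

\subsection{The general smooth case}

\begin{definition}
A \emph{Dirac decomposition} of a closed set $Z\subseteq\bar M$ is a partition of $Z$ into connected initial submanifolds $S$ of orbit type strata, such that the frontier condition holds and $L_S$ is a Dirac structure on each piece $S$. It is a \emph{Dirac stratification} if it is also locally finite and its pieces are embedded and pairwise Whitney regular. It is \emph{invariant} if each piece is preserved by the flows of all descending sections of $D$.
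\end{definition}

If $D$ is integrable, all pieces of a Dirac decomposition are integrable Dirac manifolds, by Proposition \ref{prop:smooth}(3).

Let $\Sigma$ be the closure in $\bar M$ of the set of points $x$ such that $L$ is not smooth on any neighborhood of $x$ in its orbit type stratum. Proposition \ref{prop:smooth}(1), applied to the open strata, shows that $\Sigma$ is nowhere dense.

\begin{theorem}\label{thm:smooth}
Let $(M,D)$ be any Dirac manifold with a proper Dirac action of a Lie group $G$. Then $\bar M$ has a canonical Dirac decomposition with the following properties.
\begin{enumerate}
\item The set $\Sigma$ is a union of pieces, and the other pieces are the connected components of the sets $\bp\setminus\Sigma$. In particular, the pieces are the orbit type strata if and only if $L$ is smooth on all of these strata.
\item Let $\pi(m)$ lie in a piece of dimension $k$. There are an invariant submanifold $M'\ni m$ and an equivariant diffeomorphism $\psi$ from $(-\varepsilon,\varepsilon)^k\times M'$ onto an open neighborhood of $G\cdot m$, such that $\pi(\psi(t,m'))$ and $\pi(m')$ always lie in the same piece.
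\item If $D$ is integrable, the decomposition is invariant and each $L_S$ is integrable.
\end{enumerate}
\end{theorem}

\begin{proof}
Call an equivariant diffeomorphism $\phi$ between invariant open subsets of $M$ \emph{adapted} if the induced map $\bar\phi$ preserves $\Sigma$ and its complement, and if
\[
r(\bar\phi(x))=r(x),\qquad T_x\bar\phi\,(R(x))=R(\bar\phi(x))
\]
for all $x\in\Sigma$ in its domain. Restrictions, inverses, and compositions of adapted maps are adapted. Let $F$ be the family of local invariant vector fields whose flows consist of adapted maps. It contains the zero field and is stable under push-forward by adapted maps.

We define the pieces to be the accessible sets of the fields $X_\bp$, $X\in F$, in the strata $\bp$. By Subsection \ref{sub:access} they are connected initial submanifolds whose tangent spaces are spanned by these fields. No choice has been made, and every equivariant automorphism of $(M,D)$ permutes the pieces. The flows $\bar\phi_t$ are homeomorphisms between open subsets of $\bar M$ and preserve each piece. Hence they preserve its closure, which is the frontier condition.

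The set $\Sigma$ is a union of pieces by construction. Every invariant vector field with domain in $\pi^{-1}(\bar M\setminus\Sigma)$ belongs to $F$. So the remaining pieces are the components of the sets $\bp\setminus\Sigma$, and $L$ is smooth on them.

Now let $S\subseteq\Sigma$ be a piece. Any point of $S$ is sent to any other by a composition of flows, which preserves $r$, $R$, and $TS$. The function \eqref{eq:dim} is thus constant on $S$, and $L_S$ is smooth by Proposition \ref{prop:smooth}(1). We have obtained a Dirac decomposition satisfying (1).

For (2), choose $X_1,\dots,X_k\in F$ that induce a basis of the tangent space of the piece at $\pi(m)$. Choose invariant functions $f_i$ with $f_i(m)=0$ and $X_j(f_i)(m)=\delta_{ij}$. Near $G\cdot m$, their common zero set $M'$ is an invariant submanifold. With $\phi^i$ the flow of $X_i$, set
\[
\psi(t,m')=(\phi^1_{t_1}\circ\dots\circ\phi^k_{t_k})(m').
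\]
This map is equivariant and is a local diffeomorphism at $p=(0,m)$. Suppose it is injective on no invariant neighborhood of $p$. Then there are $p_i,q_i\to p$ and $g_i\in G$ with $p_i\ne g_iq_i$ and $\psi(p_i)=g_i\psi(q_i)$. By properness, a subsequence of $(g_i)$ converges to an element of $G_m$. Along it $g_iq_i\to p$, which contradicts injectivity near $p$. So (2) holds after shrinking $M'$.

If $D$ is integrable, Proposition \ref{prop:flow} shows that the flow of a descending section of $D$ preserves $r$, $R$, and the set where $L$ is not smooth. It then preserves $\Sigma$ as well. Its generator therefore lies in $F$, and (3) follows.
\end{proof}

\begin{corollary}[{\cite[Theorems 6.5 and 6.6]{JRS11}}]
If $D\cap(\T\oplus\V^\circ_G)$ is spanned by its descending sections, the pieces are the orbit type strata, and their Dirac structures are spanned by $\bar\D$. They are integrable if $D$ is.
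\end{corollary}

\begin{proof}
For $S=\bp$, the space $\Delta(m)$ lies in this intersection. By Lemma \ref{lem:delta}, the values of $\bar\D$ span $L$. Since $L$ has constant rank on $\bp$, it is smooth, and $\Sigma=\emptyset$.
\end{proof}

\subsection{The real analytic case}
Here we also allow a constraint set $C$. The case $C=M$ gives the whole orbit space.

\begin{theorem}\label{thm:analytic}
Assume that $M$, $D$, and the proper Dirac action are real analytic. Let $C\subseteq M$ be closed, invariant, and subanalytic. Then $Z=C/G$ has a canonical Dirac stratification with the following properties.
\begin{enumerate}
\item Let $Z_k$ be the union of its pieces of dimension at most $k$, and define $Z_k'$ in the same way for any other smooth Dirac stratification of $Z$. Then $Z_k\subseteq Z_k'$ for the largest $k$ with $Z_k\neq Z'_k$. In particular, no Dirac stratification is strictly coarser.
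\item If $C=M$, it is the orbit type stratification if and only if $L$ is smooth on every orbit type stratum.
\item If $D$ is integrable, each piece is preserved by the flow of every smooth descending section of $D$ whose flow preserves $C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $n=\dim M$ and $Z_n=Z$. Suppose that closed sets $Z_n\supseteq\dots\supseteq Z_k$ have been defined, and write $Y_j=Z_j\setminus Z_{j-1}$ for $j>k$. Let $Y_k$ be the set of points of $Z_k$ that have an open neighborhood $O$ in $Z_k$ such that
\begin{enumerate}
\item[(a)] $O$ is a $k$-dimensional embedded submanifold of one orbit type stratum,
\item[(b)] each $Y_j$, $j>k$, is regular over $O$,
\item[(c)] $L_O$ is smooth.
\end{enumerate}
Then $Y_k$ is open in $Z_k$, and we set $Z_{k-1}=Z_k\setminus Y_k$. This construction is local and uses only smooth structures. We must show that $Z_{-1}=\emptyset$.

The tube theorem holds in the analytic category \cite[Chapter 2]{DK00}. Take an analytic tube and shrink $B$, so that it is relatively compact in the original ball and the closure of the slice $\{[e,b]\mid b\in B\}$ lies in one analytic coordinate domain. Let $\chi$ be the Hilbert chart and $\sigma=\chi\circ\pi$. Along the slice, $\sigma$, $T\sigma$, and $D$ are analytic on a neighborhood of $\cl B$, and hence definable. The intersection of $C$ with the slice is definable too. So $Z$ and the orbit type strata are definable in this chart. By \eqref{eq:chart}, $L_S$ is a definable family whenever $S$ is a definable submanifold of a stratum.

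We claim that, in the chart, each $Z_k$ is definable and has dimension at most $k$. This is true for $k=n$. Assume it for all indices $j\geq k$. By Lemma \ref{lem:good}, the set $A'$ of points of $Z_k$ near which (a) and (b) hold is definable, and $\dim(Z_k\setminus A')<k$. Identify $T_x^*A'$ with $T_xA'$ by the Euclidean metric, and let $\lambda(x)$ be the orthogonal projection of $\R^q\times\R^q$ onto $L_{A'}(x)$. The map $\lambda$ is definable, and $Y_k$ is the set of points of $A'$ near which it is smooth. So $Y_k$ is definable by (S3). It is dense in $A'$ by Proposition \ref{prop:smooth}(1), so $\dim(A'\setminus Y_k)<k$ by (S2). This proves the claim for $k-1$.

Thus $Z_{-1}=\emptyset$. We take as pieces the connected components of the sets $Y_k$. Each lies in one orbit type stratum and is a Dirac manifold by (c). Only finitely many of them meet the chart, by (S2). A component of $Y_k$ can meet the closure of a different component of $Y_j$ only if $j>k$, so the pieces are pairwise regular by (b). For two pieces $S$ and $S'$, the set $S\cap\cl S'$ is closed in $S$. It is also open in $S$, by (W3) applied in the charts. This gives the frontier condition.

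For (1), suppose that $Z'_j=Z_j$ for all $j\ge k$. By local finiteness and (W1), each $k$-dimensional piece of the other stratification is open in $Z_k$. It satisfies (a), (b), and (c), so it lies in $Y_k$. Hence $Z_{k-1}\subseteq Z'_{k-1}$. If the other stratification is coarser, then also $Z'_j\subseteq Z_j$ for all $j$. The two filtrations then agree, and so do the pieces.

If $L$ is smooth on all orbit type strata, these form a Dirac stratification of $\bar M$ that is coarser than ours. So (2) follows from (1).

Finally, let $\bar\phi_t$ be a flow as in (3). It preserves $Z$, the orbit type strata, and Whitney regularity. It preserves condition (c) by Proposition \ref{prop:flow}. By descending induction it preserves each $Y_k$, and every flow line stays in one component.
\end{proof}

\begin{remark}
In the setting of the theorem, let $D$ be integrable and let $J:M\to\mathfrak g^*$ be an equivariant analytic momentum map, so that $(\xi_M,\dr J^\xi)\in\Gamma(D)$ for all $\xi\in\mathfrak g$. A descending section $(X,\alpha)$ of $D$ satisfies $X(J^\xi)=-\alpha(\xi_M)=0$. Hence $J^{-1}(0)/G$ has a canonical invariant Dirac stratification, with no rank assumption on $D$ or $J$ (compare \cite{BR04}).
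\end{remark}

\subsection{The generic case}

\begin{theorem}\label{thm:generic}
Let a compact Lie group $G$ act smoothly on a compact manifold $M$. The smooth invariant Dirac structures for which $\bar M$ has a Dirac stratification contain a $C^\infty$-open and dense subset of the space of all smooth invariant Dirac structures. The same holds within the space of graphs of invariant closed two-forms in a fixed cohomology class.
\end{theorem}

We do not claim that these stratifications are canonical or invariant.

\begin{proof}
\emph{Step 1: a parametrization.} By \cite{MS87}, we may assume that $M$ is an invariant compact analytic submanifold of an orthogonal representation $E$. Let $\sigma:M\to\R^q$ be the restriction of a system of generators of the invariant polynomials. It induces a global chart, in which $\bar M=\sigma(M)$ and its finitely many orbit type strata are definable.

For any representation $E'$ there are equivariant polynomial maps $F_1,\dots,F_l:E\to E'$ such that every smooth equivariant map $M\to E'$ has the form
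\[
F_h=\sum_i(h_i\circ\sigma)F_i|_M,\qquad h\in\mathcal H:=C^\infty(\R^q,\R^l).
\]
This follows by equivariant extension to $E$ from the theorems of Schwarz and Malgrange (see \cite{Po76}). We give $\mathcal H$ its Fr\'echet topology.

For the first statement take $E'=\operatorname{End}E$. Let $K_h(m)$ be the restriction of $F_h(m)$ to $T_mM$, followed by the orthogonal projection onto $T_mM$. The map $h\mapsto K_h$ is a continuous linear surjection onto the Fr\'echet space of invariant endomorphisms of $TM$, so it is open. Invariant Dirac structures correspond homeomorphically to invariant orthogonal automorphisms $O$ of $TM$, through
\[
D=\{(v+Ov,(v-Ov)^\flat)\mid v\in TM\}
\]
(see \cite{Co90}). If $K_h$ is invertible, let $D_h$ correspond to the orthogonal factor $K_h(K_h^*K_h)^{-1/2}$ of its polar decomposition. Passing to this factor is a continuous open surjection.

For the second statement take $E'=E^*$, and let $\theta_h$ be the one-form on $M$ defined by $F_h$. The harmonic representative $\omega_0$ of the given class is invariant, and it is analytic because the induced metric is. Let $D_h$ be the graph of $\omega_0+\dr\theta_h$. The map $h\mapsto\dr\theta_h$ is a continuous linear surjection onto the Fr\'echet space of exact invariant two-forms, so it is open.

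In both cases $h\mapsto D_h$ is a continuous open surjection from an open subset of $\mathcal H$ onto the space in question. It suffices to find an open dense set $\mathcal G\subseteq\mathcal H$ such that $D_h$ has a Dirac stratification whenever $h\in\mathcal G$ and $D_h$ is defined.

\emph{Step 2: a stratification of jet space.} Let $J^k$ be the Euclidean space of $k$-jets of maps $\R^q\to\R^l$. We regard a subset of $J^k$ as a subset of every higher jet space by taking its preimage. Truncation is a linear surjection, so this preserves codimension, definability, regularity, and transversality to jet extensions.

Let $A_0\subseteq J^1$ be the set of jets with source in $\bar M$. The space $D_h(m)$ is a definable function of $m$ and of $j^1h(\sigma(m))$, equivariant in $m$. In the first case we declare it to be $T^*_mM$ where $K_h(m)$ is singular. The image of $G$ in the orthogonal group of $E$ is algebraic. So by \eqref{eq:chart} and the definition of $r$, there are definable functions $\mathbf r$ and $\mathbf R$ on $A_0$ such that, for $D_h$,
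\[
r(x)=\mathbf r(j^1h(x)),\qquad R(x)=\mathbf R(j^1h(x))\subseteq\R^q .
\]

For $c=0,\dots,q$ we construct a definable submanifold $Y_c\subseteq J^{c+2}$ of codimension $c$, possibly empty, and a closed definable set $A_{c+1}\subseteq J^{c+2}$ of codimension at least $c+1$, such that $A_c=Y_c\sqcup A_{c+1}$. Apply Lemma \ref{lem:good} to $A_c\subseteq J^{c+1}$, with $k=\dim J^{c+1}-c$, the partition by the orbit type stratum of the source, and the submanifolds $Y_0,\dots,Y_{c-1}$. This gives a submanifold $A_c'$. For $z=j^{c+2}h(x)$ lying over $A_c'$, the space
\[
\tau(z)=\left(T_x(j^{c+1}h)\right)^{-1}\left(T_{j^{c+1}h(x)}A_c'\right)\subseteq\R^q
\]
depends only on $z$, and does so definably. Let $Y_c$ be the largest open subset of $A_c'\subseteq J^{c+2}$ on which $\mathbf r$, $\dim\mathbf R$, and $\dim(\mathbf R\cap\tau)$ are locally constant. These functions take finitely many values. Lemma \ref{lem:good}, applied to the partition by their joint level sets, shows that the closed definable set $A_{c+1}=A_c\setminus Y_c$ has codimension at least $c+1$.

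In $J^{q+2}$ we now have $A_0=Y_0\sqcup\dots\sqcup Y_q\sqcup A_{q+1}$. The $Y_c$ are pairwise regular, and $\cl Y_c\subseteq A_c$.

\emph{Step 3: transversality.} Write $jh=j^{q+2}h$. Let $\mathcal G$ be the set of $h$ such that $jh$ misses $A_{q+1}$ and is transverse to all $Y_c$. The set $A_{q+1}$ is a finite union of submanifolds of codimension greater than $q$. So $\mathcal G$ is dense by Thom's jet transversality theorem.

To see that $\mathcal G$ is open, let $h_i\to h\in\mathcal G$. Since $\bar M$ is compact and $A_{q+1}$ is closed, $jh_i$ misses $A_{q+1}$ for large $i$. Suppose that, along a subsequence, $jh_i$ is not transverse to a fixed $Y_c$ at a point $x_i\in\bar M$. We may assume that $x_i\to x$ and that the tangent spaces of $Y_c$ at $jh_i(x_i)$ converge. The point $jh(x)$ lies in some $Y_{c'}$, and by (W1) the limit space contains $T_{jh(x)}Y_{c'}$. It is therefore transverse to the image of $T_x(jh)$. So transversality holds at $x_i$ for large $i$, a contradiction.

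Let $h\in\mathcal G$ with $D_h$ defined. By (W2), the sets $S_c=(jh)^{-1}(Y_c)$ partition $\bar M$ into pairwise regular submanifolds. Each lies locally in one orbit type stratum. Transversality gives $T_xS_c=\tau(j^{c+2}h(x))$. Hence the function \eqref{eq:dim} is locally constant on $S_c$, and $L_{S_c}$ is smooth by Proposition \ref{prop:smooth}(1). By (W3), the connected components of the $S_c$ form a Dirac stratification.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:family}
Let $\sfe$ act on the second factor of $M=Q\times\sfe$. Every invariant two-form is $\omega=\beta+\eta\wedge\dr\theta$, with $\beta\in\Omega^2(Q)$ and $\eta\in\Omega^1(Q)$. For its graph,
\[
L(x)=\{(u,\ip u\beta+c\,\eta(x))\mid u\in\ker\eta(x),\ c\in\R\}.
\]
The family $L_S$ is given by the same formula with $\beta$ and $\eta$ pulled back to $S$. The space $L(x)$ is transverse to $T^*_xQ$ exactly when $\eta(x)=0$. Transversality is an open condition, so $L$ is discontinuous at every boundary point of the zero set of $\eta$. The case $\eta=x\,\dr x$ on $\R$ appears in \cite{FM18}. This family shows the limits of the theorems above.

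(1) \emph{The orbit type strata must be refined.} On $Q=\mathbb S^2$ every one-form has a zero. So $L$ is discontinuous whenever $\eta\not\equiv0$, which is the case on a nonempty open set of invariant Dirac structures. A different definition of the reduced structure would not help. If $\beta=0$ and $\eta=\dr(x^2+y^2)$ in local coordinates, then $\bar\D$ spans $\ker\eta\oplus\R\eta$ away from the origin. This has no limit at the origin, so no Dirac structure on $Q$ contains the values of $\bar\D$.

(2) \emph{Local finiteness can fail for smooth integrable $D$.} Take $Q=\sfe$ and let $\eta$ vanish exactly on a Cantor set. Each point of this set is a piece of every Dirac decomposition.

(3) \emph{Invariance can fail for analytic nonintegrable $D$.} Take $Q=\R^3$, $\beta=0$, and $\eta=x(\dr z-y\,\dr x)$. The pairs $(\partial_y,0)$ and $(\partial_x+y\partial_z,0)$ are descending sections of $D$, and their only accessible set is $Q$. Since $L$ is discontinuous along $x=0$, there is no invariant Dirac decomposition.
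\end{example}

\begin{example}
Let $\sfe$ rotate the second factor of $\R\times\R^2$, with coordinates $(t,x,y)$, and put $\rho=x^2+y^2$. Let $D$ be the graph of $\dr\left((\rho-t)^2(x\,\dr y-y\,\dr x)\right)$. The orbit space is the half-plane $\{(t,\rho)\mid\rho\ge0\}$. On $\rho>0$ we are in Example \ref{ex:family}, with $\beta=0$ and $\eta=\dr(\rho(\rho-t)^2)$, and $\eta$ vanishes exactly on the ray $\rho=t$. So $Z_1$ is the union of this ray and the boundary line, and $Z_0$ is the origin. The stratification of Theorem \ref{thm:analytic} has six pieces. The two open sectors carry $\ker\eta\oplus\R\eta$, the three rays carry the zero two-form, and the last piece is the origin.
\end{example}

\subsection{The reduced dynamics}
A function $f$ is \emph{admissible} if $(X_f,\dr f)\in\Gamma(D)$ for some vector field $X_f$. Admissible functions have the bracket $\{f,g\}=X_g(f)$. For an invariant function $f$, we write $f_S$ for the function induced on a piece $S$.

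\begin{theorem}\label{thm:dyn}
Let $(M,D)$ be an integrable Dirac manifold with a proper Dirac action of $G$.
\begin{enumerate}
\item Let $S$ be a piece of an invariant Dirac decomposition, and let $f,g$ be invariant admissible functions. Then $X_f$ can be chosen invariant. For every such choice it induces a vector field $X_S$ on $S$ with $(X_S,\dr f_S)\in\Gamma(L_S)$. Moreover, $\{f,g\}_S=\{f_S,g_S\}$.
\item The vector fields of the sections of $\bar\D$ span an integrable distribution on each orbit type stratum. The leaves form the finest invariant Dirac decomposition of $\bar M$. On each leaf $S$, the structure $L_S$ is the graph of a closed two-form.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) As in \cite[Theorem 6.12]{JRS11}, average $(X_f,\dr f)$ in tubes, and patch with an invariant partition of unity. This leaves $\dr f$ unchanged and gives a descending section of $D$. The flow of any descending section of $D$ preserves the initial submanifold $S$, so the induced vector field is tangent to $S$. The push-forward has values in $L$, and hence restricts to a section of $L_S$. Applying this to $f$ and $g$ gives both claims.

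(2) Let $(X,\alpha)$ and $(Y,\beta)$ be descending sections of $D$. By Lemma \ref{lem:flow}, and because $\Omega_t$ is basic, $(\phi_t^*Y,\phi_t^*\beta-\ip{\phi_t^*Y}\Omega_t)$ is again one. The family of their vector fields is thus stable under its own flows. By Subsection \ref{sub:access}, it spans the tangent spaces of its accessible sets $S$.

Near a point of $S$, choose $\dim S$ sections of $\bar\D$ whose vector fields form a frame of $TS$. Their restrictions form a frame of $L_S$. So $L_S$ is the graph of a smooth two-form, which is closed by Proposition \ref{prop:smooth}(3). The frontier condition follows as in Theorem \ref{thm:smooth}. By definition, every piece of an invariant decomposition is a union of these accessible sets.
\end{proof}

Part (2) should be compared with the optimal reduction of \cite{JR13}, where presymplectic reduced spaces are constructed under spanning and integrability assumptions on certain distributions.

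\begin{remark}
On a piece that is not open in its orbit type stratum, the reduced system can have solutions that do not come from $M$, and this cannot be avoided. In Example \ref{ex:family} take $Q=\R^2$, $\beta=\dr x\wedge\dr y$, and $\eta=x\,\dr x$. Then $L$ is discontinuous along the line $S=\{x=0\}$, and $(-\partial_y,\dr x)$ is a descending section of $D$. So $S$ is a piece of every invariant Dirac decomposition. The Hamiltonians $0$ and $x$ agree on $S$, but they induce the different motions $\dot y=0$ and $\dot y=-1$ on it.
\end{remark}

\end{document}
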